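\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\MMS}{\operatorname{MMS}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\title{Truthful-in-Expectation Mechanism with Polylogarithmic\\ Maximin-Share Guarantee for XOS Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
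\maketitle

\begin{abstract}
We consider allocating $m$ indivisible goods, without payments, to $n$ strategic agents with fractionally subadditive (XOS) valuations. For additive valuations, a truthful-in-expectation (TIE) mechanism can give every agent a constant fraction of her maximin share (MMS) in every outcome. The known constructions control the probability of each individual good, and these probabilities do not determine the utility of a non-additive agent. We give a TIE mechanism for XOS valuations whose ex-post ratio is polylogarithmic in $n$ and independent of $m$. For every fixed $\varepsilon>0$ and all large $n$, every outcome gives each agent an $\Omega(1/\log^5 n)$ fraction of her $1$-out-of-$\lceil(1+\varepsilon)n\rceil$ maximin share. As a consequence, an $\Omega(1/\log^5 n)$ fraction of the ordinary MMS can be guaranteed up to one good for every $n$. The mechanism may leave goods unallocated, and it does not run in polynomial time.
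\end{abstract}

\section{Introduction}

Share-based fairness asks that every agent receive a value computed from her own valuation alone. For indivisible goods, the standard benchmark is Budish's \emph{maximin share} (MMS)~\cite{Bud11}. The $1$-out-of-$d$ maximin share of an agent is the largest value that all $d$ parts of some partition of the goods can reach, and the MMS is the case $d=n$. Since the MMS cannot always be met, one relaxes it by a multiplicative factor, by taking $d>n$, or both. Constant fractions of the MMS exist well beyond additive valuations. In particular, they exist for \emph{XOS} valuations, the maxima of additive functions, which include all monotone submodular functions~\cite{GHSSY22,AMSS23,FG25}.

These existence results take the valuations as known. When valuations are private, deterministic mechanisms are weak: for two additive agents, a truthful mechanism that allocates all goods guarantees only an $O(1/m)$ fraction of the MMS~\cite{ABCM17}. Recent work therefore uses lotteries. A mechanism is \emph{truthful-in-expectation} (TIE) if honest reporting always maximizes expected value, and its fairness guarantee is \emph{ex-post} if it holds in every outcome. For additive valuations, the ex-post MMS ratio of TIE mechanisms has risen from $1/n$ (Bu and Tao~\cite{BT25}) to $\Theta(1/\log n)$ (Babaioff, Feige, and Manaker Morag~\cite{BFM26}) and then to $1/6$ (Ma, Tao, and Wang~\cite{MTW26}).

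All three mechanisms first fix a truthful fractional allocation and then choose a fair lottery with those marginals. The second step is harmless for incentives only because the valuations are additive. An XOS agent cares about which goods she receives together, so a change in the correlations can give her a reason to lie. This raises the following question.
\begin{quote}
\emph{Can a TIE mechanism give XOS agents a substantial share in every outcome, no matter how many goods there are?}
\end{quote}

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Result & Valuations & Ex-post ratio & Benchmark\\
\midrule
Bu and Tao~\cite{BT25} & additive & $1/n$ & MMS\\
Babaioff, Feige, and Manaker Morag~\cite{BFM26} & additive & $\Theta(1/\log n)$ & MMS\\
Ma, Tao, and Wang~\cite{MTW26} & additive & $1/6$ & MMS\\
\addlinespace
This work & XOS & $\Omega(1/\log^5 n)$ & $1$-out-of-$\lceil(1+\varepsilon)n\rceil$ MMS\\
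This work & XOS & $\Omega(1/\log^5 n)$ & MMS up to one good\\
\bottomrule
\end{tabular}
\caption{Ex-post guarantees of TIE mechanisms. In the fourth row, $\varepsilon>0$ is fixed and $n$ is large. The first three mechanisms allocate all goods and run in polynomial time; ours does neither.}
\label{tab:comparison}
\end{table}

\subsection{Our contribution}

We answer the question affirmatively for the $1$-out-of-$(1+o(1))n$ maximin share. Write $\MMS_i^d$ for the $1$-out-of-$d$ share of agent $i$. Logarithms are to base $2$.

\begin{theorem}[Main theorem]\label{thm:main}
There are absolute constants $C,c>0$ with the following property. Let $n\ge2$ and $h\ge C\log(n+h)$ be positive integers, and let $\varepsilon=h/(n+h)$. For any number of goods, there is a TIE mechanism for $n$ agents with XOS valuations in which every outcome $A$ satisfies, for every agent $i$,
\[
 v_i(A_i)\ \ge\ \alpha\cdot\MMS_i^{\,n+2h},\qquad\text{where}\quad \alpha\ge\frac{c\,\varepsilon^{10}}{\log^5(n+h)}.
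\]
\end{theorem}

We know of no earlier TIE mechanism for general XOS valuations whose ex-post ratio is polylogarithmic in $n$ and independent of $m$; see Table~\ref{tab:comparison}. The theorem has the following consequences for the ordinary MMS.

\begin{corollary}\label{cor:mms}
Let the valuations be XOS, and let $\mu_i=\MMS_i^n$.
\begin{enumerate}
\item[(a)] For every $n\ge2$, some TIE mechanism satisfies $v_i(A_i)+\max_g v_i(g)=\Omega(\mu_i/\log^5 n)$ for every agent in every outcome.
\item[(b)] Suppose that $2h\le n$ in Theorem~\ref{thm:main}, and let $n_i$ be the number of goods worth at least $\mu_i/3$ to agent $i$. Unless $n-2h<n_i<n+h$, she receives at least $\alpha\mu_i/3$ in every outcome. In the remaining case, she receives at least $\mu_i/3$ with probability at least $1-3\varepsilon$.
\end{enumerate}
\end{corollary}

For example, $h=\lceil n/\log n\rceil$ gives an $\Omega(1/\log^{15}n)$ fraction of the ordinary MMS, ex-post, to every agent except those with $(1\pm O(1/\log n))n$ large goods. We do not prove a multiplicative ex-post guarantee of the ordinary MMS for those agents, and we do not obtain a constant ratio.

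\subsection{Technical overview}

We follow the two-step plan of~\cite{BT25,BFM26,MTW26}: prescribe truthful marginals, then implement them. Here a marginal is an agent's entire distribution over bundles. As in~\cite{BFM26,MTW26}, single goods are assigned by a random matching, and an agent whose good is not valuable enough is served with a bundle.

\paragraph{Part 1: trials and plans.}
If agents choose bundles independently, the most contested good can lie in many of them when $m$ is large. We therefore let them choose in sequence, in a simulated process called a \emph{trial}. Each agent claims goods that earlier agents left free, subject to a cap on the probability of claiming each good. Her claim is then intersected with a sparse random set, the \emph{filter}. She may reject all but a $q$ fraction of the results, and her \emph{target lottery} is the result conditioned on acceptance. The mechanism optimizes these choices on her behalf, which makes the target lotteries truthful.

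\paragraph{Part 2: harmless partitions.}
A claim may contain everything another agent values, so other agents' reports must restrict it. Each trial takes place inside one part of a random partition. We condition agent $i$'s partition on being \emph{harmless}, meaning that the others can be served even if a whole part is removed. Harmlessness is tested only on trials from which $i$ is absent, so she cannot manipulate it.

\paragraph{Part 3: implementation via flows.}
Different agents accept different trials. We run polylogarithmically many trials with disjoint filters and condition on everyone being servable. This distorts the distribution, and rare filters may disappear altogether. To restore them, we occasionally give one agent priority on a harmless part. A separate max-flow argument for each agent then shows that she can be given \emph{exactly} her target lottery.

\paragraph{Guarantees.}
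An agent who maximizes expected value might choose a huge bundle with small probability and nothing otherwise. To prevent this, each trial draws a random \emph{scale}; a larger scale loosens her caps and thins her claim by the same factor. If her optimal choice were concentrated at one scale, she could obtain almost the same value at the next scale. At the last scale, concentration is impossible. This forces her acceptance threshold to be large.

\subsection{Related work}

\paragraph{Truthful mechanisms.}
Babaioff and Frosh~\cite{BF26} show that TIE mechanisms cannot guarantee more than $9/10$ of the MMS for $n\ge3$ additive agents, even with free disposal. Lin, Tao, Wu, and Zhang~\cite{LTWZ26} study TIE mechanisms for additive chores. Beyond additivity, truthful and fair mechanisms are known for matroid-rank valuations~\cite{BEF21,BV22}.

\paragraph{Share-based fairness.}
Without incentives, Ghodsi et al.~\cite{GHSSY22} obtain $1/5$ of the MMS for XOS agents, as well as $1/2$ of the $1$-out-of-$2n$ share. The first ratio was improved in~\cite{AMSS23,FG25}, and constant ratios were recently announced for subadditive valuations~\cite{Sub26a,Sub26b}. For $1$-out-of-$d$ shares with additive valuations, see~\cite{HSS22}. Quantiles of a random bundle, which our acceptance thresholds resemble, are used as benchmarks in~\cite{BFHN24,JMR26}.

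\paragraph{Randomized allocation beyond additivity.}
Lotteries with ex-ante and ex-post share guarantees for XOS agents are given in~\cite{AMSS23,Fei26}, without incentive constraints. Chawla et al.~\cite{CHKMS26} study online allocation and obtain a logarithmic MMS approximation for XOS agents with probability $1-\Theta(1/\log n)$. Our use of additive clauses to bound the loss from contention is standard and goes back to Feige~\cite{Fei09}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the model and two probabilistic lemmas. Section~\ref{sec:design} defines the target lotteries (Parts 1 and 2), and Section~\ref{sec:impl} describes their implementation (Part 3). Section~\ref{sec:proof} proves the main theorem. Section~\ref{sec:necessity} explains the need for harmless partitions and for scales.

\section{Preliminaries}\label{sec:prelim}

Let $N=\{1,\dots,n\}$ be the agents and $M$ the set of $m$ goods. A valuation $v\colon2^M\to\mathbb{R}_{\ge0}$ is \emph{XOS} if it is the maximum of finitely many nonnegative additive functions. Such a valuation is monotone and subadditive. Every set $S$ has a \emph{clause}: weights $c_g\ge0$ for $g\in S$ with $\sum_{g\in S}c_g=v(S)$ and $\sum_{g\in S'}c_g\le v(S')$ for all $S'\subseteq S$.

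An \emph{allocation} is a tuple $A=(A_1,\dots,A_n)$ of disjoint bundles, which need not cover $M$. A \emph{mechanism} $\mathcal{M}$ maps every profile of XOS reports to a distribution over allocations. An \emph{outcome} is an allocation in its support.

\begin{definition}[Truthfulness-in-expectation]
The mechanism $\mathcal{M}$ is \emph{TIE} if, for all $i$, $v_i$, $v_i'$, and $v_{-i}$,
\[
 \E_{A\sim\mathcal{M}(v_i,v_{-i})}[v_i(A_i)]\ \ge\ \E_{A\sim\mathcal{M}(v_i',v_{-i})}[v_i(A_i)].
\]
\end{definition}

\subsection{Fairness}

\begin{definition}[Maximin shares]
For $d\ge1$, let $\MMS_i^d$ be the maximum of $\min_k v_i(M_k)$ over all partitions $(M_1,\dots,M_d)$ of $M$.
\end{definition}

Guarantees are stated with respect to the reports. They therefore protect every truthful agent, whatever the others report.

\subsection{Random subsets}

Let $S(p)$ be the random subset that keeps each good of $S$ independently with probability $p$. The next lemma is standard; see~\cite{Fei09,Von10}.

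\begin{lemma}\label{lem:xos}
Let $v$ be XOS and $Y=v(S(p))$. Then $\E Y\ge p\,v(S)$. If every good of $S$ is worth at most $w$, then $\Var Y\le w\,\E Y$.
\end{lemma}
\begin{proof}
The first claim follows from the clause of $S$. For the second, let $B=S(p)$ have clause $c$. For $g\in B$, we have $0\le v(B)-v(B\setminus\{g\})\le c_g\le w$. The Efron--Stein inequality~\cite[Theorem 3.1]{BLM13} gives
\[
 \Var Y\le\E\sum_{g\in B}\bigl(v(B)-v(B\setminus\{g\})\bigr)^2\le w\,\E Y.\qedhere
\]
\end{proof}

\subsection{The disjoint-filters lemma}\label{sec:filters}

Let $\sigma$ be a random element of a finite set, and let $R=M(\rho)$ be independent of it, where $\rho\le1/4$. We call $R$ a \emph{filter} and $(\sigma,R)$ a \emph{ticket}. For $L\le1/\rho$, a \emph{draw} consists of $L$ tickets $(\sigma_l,R_l)$, generated as follows. The $\sigma_l$ are independent copies of $\sigma$. Independently, each good joins each one of $R_1,\dots,R_L$ with probability $\rho$ and none of them with probability $1-L\rho$, so that the filters are disjoint. We write $\PP$ for the law of a draw. For a set $\cF$ of tickets, $K_\cF$ is the number of $l$ with $(\sigma_l,R_l)\in\cF$.

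\begin{lemma}\label{lem:filters}
Let $x=\Pr[(\sigma,R)\in\cF]$.
\begin{enumerate}
\item[(a)] $\E[K_\cF(K_\cF-1)]\le L^2x(x+\rho)$.
\item[(b)] If $\cF$ is closed under enlarging the filter, then $\PP[K_\cF<Lx/2]\le e^{-Lx/8}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $f(R)=\Pr_\sigma[(\sigma,R)\in\cF]$. Expand $f$ in the orthonormal basis of products of the functions $\chi_g(R)=(\ind[g\in R]-\rho)/\sqrt{\rho(1-\rho)}$. Goods are independent, and $\E[\chi_g(R_1)\chi_g(R_2)]=-\rho/(1-\rho)$. Only terms of even degree can be positive in the sum below, so
\[
 \E[f(R_1)f(R_2)]=\sum_{S}\hat f(S)^2\Bigl(\frac{-\rho}{1-\rho}\Bigr)^{|S|}\le x^2+\frac{\rho^2}{(1-\rho)^2}\E[f^2]\le x^2+\rho x .
\]
Now sum over ordered pairs of distinct tickets.

(b) The indicators $\ind[g\in R_l]$ are negatively associated~\cite{DR98}. Hence $\E\prod_l\varphi(R_l)\le\prod_l\E\varphi(R_l)$ for every nonnegative nonincreasing $\varphi$. Take $\varphi(R)=\E_\sigma\exp(-\lambda\ind[(\sigma,R)\in\cF])$ with $\lambda>0$. Then $\E e^{-\lambda K_\cF}$ is at most its value for a binomial variable with parameters $L$ and $x$, and the usual Chernoff bound follows.
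\end{proof}

\section{Trials, harmless partitions, and target lotteries}\label{sec:design}

Put $r=n+h$, so that $\varepsilon=h/r$. If $m<r$, all the shares $\MMS_i^{n+2h}$ are zero and we allocate nothing. Assume from now on that $m\ge r$. Table~\ref{tab:notation} fixes the parameters.

\begin{table}[h]
\centering
\begin{tabular}{ll}
\toprule
Parameter & Meaning\\
\midrule
$T=\lceil10\log r\rceil$ & number of scales\\
$D=\lceil100/\varepsilon\rceil$ & number of parts in a partition\\
$\kappa=1/(rT)$ & cap on the probability of claiming a good\\
$q=1/(DT^2)$ & acceptance probability\\
$b=\varepsilon^2/10^7$,\quad $\gamma=\varepsilon q/128$ & thresholds used in the flow argument\\
$L=\lceil1000T/(qb^2)\rceil$ & number of tickets in a draw\\
$\rho=b/(16L)$ & density of a filter\\
$\delta=qb/(32n)$,\quad $\xi=r^{-20}$ & bounds on rare events\\
$\alpha=\varepsilon\rho/(100T^2D^2)$ & approximation ratio, equal to $\Theta(\varepsilon^{10}/T^5)$\\
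\bottomrule
\end{tabular}
\caption{Parameters.}\label{tab:notation}
\end{table}

We have $r\ge h\ge C\log r$. Also, $1/\varepsilon\le r$ gives $n^2LD/\delta=O(r^{12}T^5)$. For a sufficiently large constant $C$, it follows that
\begin{equation}\label{eq:params}
 2^{-h/2}\le\xi,\qquad e^{-\gamma L/8}\le\xi,\qquad 14n^2LD\xi\le\delta,\qquad \frac1L+\rho\le\frac{qb^2}{5000}.
\end{equation}

\subsection{Trials and plans}

Agent $j$'s \emph{list} $\Lambda_j=\{s_{j1},\dots,s_{jr}\}$ consists of her $r$ most valuable single goods in decreasing order of value, with ties broken by index.

A \emph{trial} starts with three independent random choices:
\begin{itemize}
\item a uniformly random set $Z\subseteq N$ of participants;
\item a partition $\Pi=(\Pi_1,\dots,\Pi_D)$, in which each good independently joins a uniformly random part;
\item a uniformly random index $a\in\{1,\dots,D\}$.
\end{itemize}
The participants then move in increasing order of index. In her turn, agent $j$ does the following.
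\begin{enumerate}
\item She draws a uniform \emph{rank} $k\in\{1,\dots,r\}$ and an independent uniform \emph{scale} $t\in\{1,2,4,\dots,2^{T-1}\}$. The good $s_{jk}$ is her \emph{fallback}.
\item She sees the set $F$ of goods claimed by earlier agents and \emph{proposes} a set $P\subseteq\Pi_a\setminus F$.
\item She \emph{claims} the random subset $S_j=P(1/t)$.
\end{enumerate}
The claims are disjoint. Given an independent filter $R$, her \emph{bundle} is $B_j=S_j\cap R$.

We define the proposals inductively along $Z$. Fix $(Z,\Pi,k)$ with $j\in Z$. The law of $F$ given $a$ is already determined by the earlier participants. A \emph{plan} specifies the distribution of $P$ given $(a,t,F)$, and it must satisfy the \emph{caps}
\begin{equation}\label{eq:caps}
 \Pr[g\in P\mid Z,\Pi,k,a,t]\le t\kappa\qquad\text{for all }g,a,t.
\end{equation}
Every agent thus claims a given good with probability at most $\kappa$, so
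\begin{equation}\label{eq:congestion}
 \Pr[g\in F\mid Z,\Pi,a]\le n\kappa\le1/T .
\end{equation}
An \emph{acceptance rule} accepts with a probability that depends on $B_j$. Its total acceptance probability, given $(Z,\Pi,k)$, must be exactly $q$. For $z\ge0$, let $U_{Z,\Pi}(z)$ be the maximum of
\begin{equation}\label{eq:lp}
 \E\bigl[\ind[\text{accept}]\cdot\max\{v_j(B_j),z\}\bigr]
\end{equation}
over all plans and acceptance rules. This is a finite linear program. Its variables are the proposal probabilities and the accepted masses $m_B\in[0,\Pr[B_j=B]]$, with $\sum_Bm_B=q$. Its feasible region depends on neither $v_j$ nor $k$.

Agent $j$ uses an optimal solution for $z=v_j(s_{jk})$. We choose one of the following form, by a fixed rule that looks only at the program.

\begin{lemma}\label{lem:threshold}
Let $Y=\max\{v_j(B_j),z\}$. There are an optimal solution and a real number $\theta$ such that the plan maximizes $\E(Y-\theta)_+$ among all plans, and the rule accepts if $Y>\theta$, rejects if $Y<\theta$, and tosses a coin of fixed bias if $Y=\theta$.
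\end{lemma}
\begin{proof}
Let $\theta$ be an optimal dual multiplier of the constraint $\sum_Bm_B=q$. An optimal solution maximizes $\E[\ind[\text{accept}](Y-\theta)]$ subject to the other constraints. This gives every claim except the one about ties. Spreading the accepted mass proportionally over the event $Y=\theta$ changes neither feasibility nor the objective.
\end{proof}

From now on, $\sigma$ denotes the record of a trial, including the tie-breaking coins. Tickets and draws are as in Section~\ref{sec:filters}.

\subsection{Harmless partitions}

\begin{definition}[Paying tickets]
A ticket $(\sigma,R)$ \emph{pays} agent $j$ if $j\in Z$, she accepts, and her bundle is worth strictly more than her fallback. Let $\tau_j(\sigma)=\Pr_R[(\sigma,R)\text{ pays }j]$. The trial $\sigma$, and every ticket containing it, is \emph{thick} for $j$ if $\tau_j(\sigma)\ge2\delta$, and \emph{thin} otherwise.
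\end{definition}

For $i\ne j$, let $\cF_{ij}$ be the set of tickets that pay $j$, are thick for $j$, and have $i\notin Z$. By Lemma~\ref{lem:threshold} and monotonicity, $\cF_{ij}$ is closed under enlarging the filter. Let $C_i$ be the event that a draw satisfies both of the following for every $j\ne i$:
\begin{itemize}
\item $|\Lambda_j\cap\bigcup_lR_l|\le h/4$;
\item if $\Pr[\cF_{ij}]\ge\gamma$, then $K_{\cF_{ij}}\ge\gamma L/2$.
\end{itemize}

For $X\subseteq M$, let $\PP^X$ be the following variant of $\PP$. The trials are unchanged. Goods in $X$ join no filter, and every other good joins each $R_l$ with probability $\rho/(1-1/D)$, again joining at most one. Checking each good separately shows that
\begin{equation}\label{eq:mixture}
 \text{the average of }\PP^X\text{ over }X=M(1/D)\text{ is }\PP .
\end{equation}

\begin{definition}[Harmless partitions]
A set $X$ is \emph{harmless for $i$} if $\PP^X[C_i]\ge1/2$ and $|\Lambda_j\cap X|\le h/4$ for all $j\ne i$. Let $\cH_i$ be the set of partitions all of whose $D$ parts are harmless for $i$.
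\end{definition}

\begin{lemma}\label{lem:harmless}
The set $\cH_i$ does not depend on agent $i$'s report. Moreover, $\PP[\neg C_i]\le2n\xi$ and $\Pr[\Pi\notin\cH_i]\le5nD\xi$.
\end{lemma}
\begin{proof}
The definition refers only to the other agents' lists and to trials with $i\notin Z$. The plans in those trials do not depend on $i$'s report.

A sum of independent indicators with mean at most $h/100$ exceeds $h/4$ with probability at most $(e/25)^{h/4}\le2^{-h/2}\le\xi$. This applies to $|\Lambda_j\cap\bigcup_lR_l|$, whose mean is $rb/16$. It also applies to $|\Lambda_j\cap X|$ for $X=M(1/D)$, whose mean is $r/D$. Together with Lemma~\ref{lem:filters}(b) and~\eqref{eq:params}, this gives $\PP[\neg C_i]\le2n\xi$. By~\eqref{eq:mixture} and Markov's inequality, $M(1/D)$ fails to be harmless with probability at most $4n\xi+n\xi$. Each part of $\Pi$ has this distribution, so a union bound finishes the proof.
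\end{proof}

\subsection{The target lotteries}

\begin{definition}[Target lottery]\label{def:target}
Sample a ticket conditioned on the event that $j\in Z$, $\Pi\in\cH_j$, and $j$ accepts. If the ticket pays $j$, give her the bundle $B_j$. Otherwise, give her the fallback. The resulting distribution is agent $j$'s \emph{target lottery} $\cL_j$.
\end{definition}

The conditioning event has probability
\[
 Q_j=\frac q2\Pr[\Pi\in\cH_j]\in\Bigl[\frac q4,\frac q2\Bigr].
\]
The acceptance probability is $q$ for every $(Z,\Pi,k)$. After conditioning, $(Z,\Pi,k)$ is therefore uniform on $\{Z:j\in Z\}\times\cH_j\times\{1,\dots,r\}$.

\begin{proposition}\label{prop:truthful}
Any mechanism under which every $A_j$ has distribution $\cL_j$ is TIE.
\end{proposition}
\begin{proof}
Fix the reports of the agents other than $j$. By Lemma~\ref{lem:harmless}, her report does not affect the distribution of $(Z,\Pi,k)$. It also does not affect the feasible region of~\eqref{eq:lp}. Fix $(Z,\Pi)$, and define $U=U_{Z,\Pi}$ using her true valuation. A truthful report yields expected value $\frac1{qr}\sum_kU(v_j(s_{jk}))$.

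A misreport produces a list of $r$ distinct goods $s'_1,\dots,s'_r$ and a feasible solution for each rank. She receives either the bundle or the fallback, so her expected true value is at most $\frac1{qr}\sum_kU(v_j(s'_k))$. Since $U$ is nondecreasing, her true list maximizes this sum.
\end{proof}

We describe $\cL_j$ by two measures. Let $\cG_j$ be the set of tickets that pay $j$ and have $\Pi\in\cH_j$. For $\cF\subseteq\cG_j$, put $\beta_j(\cF)=\Pr[\cF]/Q_j$. For $g\in\Lambda_j$, let $\ell_j(g)$ be the probability that Definition~\ref{def:target} gives her $g$ as the fallback. Then
\[
 \ell_j(g)\le1/r,\qquad \ell_j(\Lambda_j)+\beta_j(\cG_j)=1 .
\]

\section{Implementation via flows}\label{sec:impl}

\subsection{Good draws}

Call agent $j$ \emph{rich} if at most $h/4$ goods of $\Lambda_j$ have $\ell_j(g)<1/(4r)$. A rich agent can be served with single goods. The next lemma says that every other agent is paid often.

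\begin{lemma}\label{lem:rich}
If $j$ is not rich, then $\Pr[\cF_{ij}]\ge\gamma$ for every $i\ne j$.
\end{lemma}
\begin{proof}
Suppose that $\Pr[\cF_{ij}]<\gamma$. Then the tickets that pay $j$ and have $i\notin Z$ have probability less than $\gamma+2\delta\le2\gamma$. For each rank $k$, consider the event that $i\notin Z$, $j\in Z$, $\Pi\in\cH_j$, and $j$ has rank $k$ and accepts. It has probability $Q_j/(2r)$. If $\ell_j(s_{jk})<1/(4r)$, then more than $Q_j/(4r)$ of this probability lies on paying tickets. The number of such ranks is therefore at most $8\gamma r/Q_j\le32\gamma r/q=h/4$, so $j$ is rich.
\end{proof}

\begin{definition}[Good draws]
A draw is \emph{good for $j$} if
\begin{enumerate}
\item[(G1)] $|\Lambda_j\cap\bigcup_lR_l|\le h/4$, and
\item[(G2)] $j$ is rich, or at least $\gamma L/4$ of the $L$ tickets belong to $\cG_j$ and are thick for $j$.
\end{enumerate}
Let $G$ be the event that the draw is good for all agents, and $G_i$ the event that it is good for all agents other than $i$.
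\end{definition}

\begin{lemma}\label{lem:good}
\begin{enumerate}
\item[(a)] $\PP[G]\ge1/2$, and $\PP^X[G_i]\ge1/4$ whenever $X$ is harmless for $i$.
\item[(b)] There is a set $\cE$ of \emph{exceptional} filters with $\Pr[R\in\cE]\le\delta$ such that, for every $l$ and every ticket $(\sigma,R)$ of positive probability with $R\notin\cE$,
\[
 \PP[G\mid(\sigma_l,R_l)=(\sigma,R)]\ge1/2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be the event that the partitions of all $L$ trials lie in $\bigcap_j\cH_j$. Under both $\PP$ and $\PP^X$, it fails with probability at most $5n^2LD\xi\le\delta/2$. By Lemma~\ref{lem:rich}, $C_i\cap V\subseteq G_i$. This proves the second claim of (a).

Let $G^{(l)}\subseteq G$ be the event that the draw is good for all agents even when ticket $l$ is not counted in (G2). Since $\gamma L/2-1\ge\gamma L/4$, this event contains $V\cap\bigcap_iC_i$. Hence it fails with probability at most $7n^2LD\xi\le\delta/2$, which proves the first claim of (a). Define
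\[
 \cE=\{R:\PP[G^{(1)}\mid R_1=R]<1/2\}.
\]
Markov's inequality gives $\Pr[R\in\cE]\le\delta$. The event $G^{(l)}$ does not involve $\sigma_l$, and the tickets are exchangeable. This proves (b).
\end{proof}

\subsection{Configurations}

For each agent $i$ and trial $\sigma$, put
\[
 w_i(\sigma)=\ind[\Pi\in\cH_i]\cdot\frac{\Pr[\sigma]\min\{\tau_i(\sigma),\delta\}}{Q_i},
 \qquad \eta=\sum_{i,\sigma}w_i(\sigma)\le\frac{4n\delta}{q}=\frac b8 .
\]
A random \emph{configuration} is generated in one of two ways.
\begin{itemize}
\item With probability $1-\eta$, it is \emph{ordinary}: a draw from $\PP[\,\cdot\mid G]$. The \emph{blocked} goods are those in $\bigcup_lR_l$.
\item With probability $w_i(\sigma_0)$, it gives \emph{priority to $i$ with trial $\sigma_0$}. Let $X$ be the part $\Pi_a$ of $\sigma_0$, which is harmless for $i$. The draw is taken from $\PP^X[\,\cdot\mid G_i]$, and the blocked goods are those in $X\cup\bigcup_lR_l$.
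\end{itemize}

\begin{lemma}\label{lem:density}
The draw of a random configuration lies in any given event $W$ with probability at most $3\,\PP[W]$.
\end{lemma}
\begin{proof}
Ordinary configurations contribute at most $2\,\PP[W]$. We have $w_i(\sigma_0)\le(4\delta/q)\Pr[\sigma_0]$, and the part $\Pi_a$ of an unconditioned trial is distributed as $M(1/D)$. By Lemma~\ref{lem:good}(a) and~\eqref{eq:mixture}, priority configurations contribute at most $n\cdot(4\delta/q)\cdot4\,\PP[W]\le\PP[W]$.
\end{proof}

\subsection{Serving one agent}

A configuration makes the following \emph{offers} to agent $j$.
\begin{itemize}
\item If it gives priority to $j$ with trial $\sigma_0$, it offers every ticket of $\cG_j$ of the form $(\sigma_0,R)$, and nothing else.
\item Otherwise, it offers those tickets of its draw that belong to $\cG_j$, and the unblocked goods of $\Lambda_j$.
\end{itemize}

\begin{proposition}\label{prop:flow}
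For each agent $j$, there is a randomized rule that selects one offer from every configuration and has the following properties.
\begin{enumerate}
\item[(a)] Conditioned on the configuration, each single good is selected with probability at most $1/n$.
\item[(b)] Overall, goods are selected according to $\ell_j$ and tickets according to $\beta_j$.
\end{enumerate}
\end{proposition}

We prove this proposition in Section~\ref{sec:marginals}.

\subsection{The mechanism}\label{sec:mechanism}

From the reports, the mechanism computes the lists, the plans, the sets $\cH_j$, the distribution of configurations, and the rules of Proposition~\ref{prop:flow}. It then takes three random steps.
\begin{enumerate}
\item It samples a configuration. Let $x_{jg}\le1/n$ be the conditional probability that $j$'s rule selects the good $g$.
\item All row and column sums of $(x_{jg})$ are at most one. By the Birkhoff--von Neumann theorem, there is a random matching of agents to goods with these marginals. The mechanism samples one, and each matched agent receives her good.
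\item Each unmatched agent $j$ samples a ticket $(\sigma,R)$ from her rule, conditioned on the configuration and on selecting a ticket. She receives $S_j\cap R$, where $S_j$ is her claim in $\sigma$.
\end{enumerate}

The result is an allocation. Bundles from the same ticket are disjoint because the claims are. Bundles from different tickets of the draw lie in different filters. An agent with priority receives a subset of $X$, which meets no filter of the draw. Finally, the matched goods are distinct and unblocked.

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Exact marginals and truthfulness}\label{sec:marginals}

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
Fix $j$ and drop it from subscripts. We build a flow network with the following arcs.
\begin{itemize}
\item The source is joined to each configuration $\omega$ with capacity $\Pr[\omega]$.
\item The configuration $\omega$ is joined to each offered ticket with infinite capacity, and to each offered good with capacity $\Pr[\omega]/n$.
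\item Tickets and goods are joined to the sink with capacities $\beta$ and $\ell$.
\end{itemize}
A flow of value one saturates all source and sink arcs and gives the required rule.

Fix $\Lambda'\subseteq\Lambda$ and $\cB\subseteq\cG$. Define $u(\omega)=1$ if $\omega$ offers a ticket of $\cB$. Otherwise, let $u(\omega)=\min\{1,e/n\}$, where $e$ is the number of goods of $\Lambda'$ that $\omega$ offers. By the max-flow min-cut theorem, it suffices to prove
\begin{equation}\label{eq:cut}
 \E[u]\ \ge\ \ell(\Lambda')+\beta(\cB).
\end{equation}
Let $\Delta=1-\ell(\Lambda')-\beta(\cB)$, so that~\eqref{eq:cut} reads $\E[1-u]\le\Delta$. Call a configuration \emph{own} if it gives priority to $j$. The draw of every other configuration is good for $j$.

\paragraph{Case 1: $\Delta\le b$.}
Let $\cF$ and $\cF'$ be the thick and the thin tickets of $\cG\setminus\cB$. Then $\beta(\cF)+\beta(\cF')\le\Delta$.

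An own configuration with trial $\sigma_0$ has $u<1$ only if no ticket $(\sigma_0,R)$ is in $\cB$. The tickets of $\cG$ with trial $\sigma_0$ have total $\beta$-mass $\Pr[\sigma_0]\tau(\sigma_0)/Q$. This is at least $w(\sigma_0)$, and it is at least $2w(\sigma_0)$ if $\sigma_0$ is thick. Own configurations therefore contribute at most $\beta(\cF)/2+\beta(\cF')$ to $\E[1-u]$. It remains to bound the contribution of the other configurations by $\beta(\cF)/2$.

Suppose that $j$ is rich. Her list has at most $h/4$ goods with $\ell(g)<1/(4r)$. Among the rest, at most $4r\Delta\le h/4$ lie outside $\Lambda'$. The filters block at most $h/4$ goods of her list. The part $X$ of an agent with priority blocks at most $h/4$ more, by harmlessness. So at least $r-h=n$ goods of $\Lambda'$ are offered, and $u=1$.

Suppose that $j$ is not rich. By (G2), $u<1$ implies $K_\cF\ge\gamma L/4$, and hence $K_\cF(K_\cF-1)\ge\gamma^2L^2/32$. Let $x=\Pr[\cF]\le q\beta(\cF)/2$, and note that $x+\rho\le qb$. By Lemmas~\ref{lem:density} and~\ref{lem:filters}(a), the contribution is at most
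\[
 \frac{96\,x(x+\rho)}{\gamma^2}\ \le\ \frac{48\cdot128^2\,b}{\varepsilon^2}\,\beta(\cF)\ \le\ \frac{\beta(\cF)}2 .
\]

\paragraph{Case 2: $\Delta>b$ and $\beta(\cB)\ge b/32$.}
Here $x=\Pr[\cB]\ge qb/128$. Lemma~\ref{lem:filters}(a) gives $\Var K_\cB\le Lx+L^2\rho x$. By Chebyshev's inequality and~\eqref{eq:params},
\[
 \PP[K_\cB=0]\le\frac{1/L+\rho}{x}\le\frac b{32}.
\]
If a configuration is not own and $K_\cB>0$, then $u=1$. So Lemma~\ref{lem:density} gives $\E[1-u]\le\eta+3b/32\le b<\Delta$.

\paragraph{Case 3: $\Delta>b$ and $\beta(\cB)<b/32$.}
Let $z=\min\{|\Lambda'|/n,\,1-b/2\}$. We have $\ell(\Lambda')\le|\Lambda'|/r$, $\ell(\Lambda')<1-b$, and $r/n\ge1+\varepsilon$. Hence $z\ge(1+b/2)\ell(\Lambda')$. In an ordinary configuration,
\[
 u\ \ge\ z\cdot\frac{|\Lambda'\setminus\bigcup_lR_l|}{|\Lambda'|}+\frac b2\,\ind[K_\cB>0],
\]
where the first term is zero if $\Lambda'$ is empty. Conditioned on $G$, a good is blocked with probability at most $2L\rho=b/8$. Also $\eta\le b/8$ and $(1-b/4)(1+b/2)\ge1$. Ordinary configurations therefore contribute to $\E[u]$ at least
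\begin{equation}\label{eq:ordinary}
 \ell(\Lambda')+\frac b4\,\PP[K_\cB>0\text{ and }G].
\end{equation}

Let $\cB_1$ consist of the tickets of $\cB$ with exceptional filters, and let $\cB_0=\cB\setminus\cB_1$. Put $K=K_{\cB_0}$ and $x=\Pr[\cB_0]=Q\beta(\cB_0)\le Qb/32$. Lemma~\ref{lem:good}(b) gives $\E[K\ind_G]\ge Lx/2$. If $x>0$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:filters}(a) give
\[
 \PP[K>0\text{ and }G]\ \ge\ \frac{(Lx/2)^2}{\E[K^2]}\ \ge\ \frac{x}{4(1/L+\rho+x)}\ \ge\ \frac{4x}{Qb}\ =\ \frac4b\,\beta(\cB_0).
\]
Here we used $1/L+\rho\le Qb/32$. Thus~\eqref{eq:ordinary} is at least $\ell(\Lambda')+\beta(\cB_0)$, and this also holds when $x=0$.

Finally, fix a trial $\sigma_0$ that appears in some ticket of $\cB_1$. Since $\Pr[R\in\cE]\le\delta$, the tickets of $\cB_1$ with this trial have $\beta$-mass at most $\Pr[\sigma_0]\min\{\tau(\sigma_0),\delta\}/Q=w(\sigma_0)$. Every own configuration with trial $\sigma_0$ has $u=1$. So own configurations contribute at least $\beta(\cB_1)$ to $\E[u]$, and~\eqref{eq:cut} follows.
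\end{proof}

\begin{corollary}\label{cor:tie}
Under the mechanism of Section~\ref{sec:mechanism}, every $A_j$ has distribution $\cL_j$. In particular, the mechanism is TIE.
\end{corollary}
\begin{proof}
Given the configuration, the good or ticket that serves $j$ is distributed according to her rule. Apply Propositions~\ref{prop:flow}(b) and~\ref{prop:truthful}.
\end{proof}

\subsection{The ex-post guarantee}

\begin{proposition}\label{prop:value}
Every bundle in the support of $\cL_j$ is worth at least $\alpha\MMS_j^{n+2h}$ to agent $j$.
\end{proposition}

Write $v=v_j$, $\mu=\MMS_j^{n+2h}$, and $w=\alpha\mu$. We may assume that $\mu>0$. Call a good \emph{high} if it is worth at least $w$, and \emph{low} otherwise. Fix $(Z,\Pi,k)$ with $j\in Z$, let $z=v(s_{jk})$, and let $\theta$ be the threshold of Lemma~\ref{lem:threshold}. Whenever she accepts, she receives value at least $\max\{\theta,z\}$. Suppose, for a contradiction, that $\theta<w$ and $z<w$.

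All results with $Y>\theta$ are accepted, and $q<1$. So $\theta\ge z\ge0$, and $(Y-\theta)_+=(v(B_j)-\theta)_+$. Call the event $v(B_j)>\theta$ a \emph{success}. It has probability at most $q$, and there are $DT$ equally likely pairs $(a,t)$. Therefore
\begin{equation}\label{eq:success}
 \Pr[\text{success}\mid a,t]\le qDT=1/T\qquad\text{for all }a,t.
\end{equation}
The caps~\eqref{eq:caps} are separate for different pairs $(a,t)$. Hence her plan maximizes $\E[(v(B_j)-\theta)_+\mid a,t]$ for each pair.

\paragraph{Choosing a part.}
Since $z<w$, there are fewer than $r$ high goods. Among the $r+h$ bundles of a partition attaining $\mu$, we can therefore choose $h$ that contain only low goods. By subadditivity, each of them meets some part of $\Pi$ in a set worth at least $\mu/D$. Fix a part $\Pi_a$ that does so for at least $h/D$ of them.

Let $\nu_t(P)=\E\,v(P(\rho/t))$. Let $\Phi(t)$ be the maximum of $\E\,\nu_t(P')$ over all random sets $P'$ of low goods of $\Pi_a$ that contain each good with probability at most $t\kappa$. Choose each of the disjoint sets just found with probability $\kappa$, and otherwise choose the empty set. This is possible because $h\kappa\le1$. Lemma~\ref{lem:xos} then gives
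\begin{equation}\label{eq:start}
 \Phi(1)\ \ge\ \frac hD\cdot\kappa\cdot\frac{\rho\mu}D\ =\ \frac{\varepsilon\rho\mu}{TD^2}\ =\ 100\,Tw .
\end{equation}

Condition on this $a$ and on a scale $t$. Let $P^{\rm hi}$ and $P^{\rm lo}$ be the high and the low goods of her proposal. Call the proposal \emph{heavy} if $\nu_t(P^{\rm lo})\ge4w$.

\begin{lemma}\label{lem:heavy}
For every scale $t$,
\[
 \Pr[\text{heavy}]\le\frac2T\qquad\text{and}\qquad
 \E\bigl[\nu_t(P^{\rm lo})\ind[\text{heavy}]\bigr]\ \ge\ \Bigl(1-\frac2T\Bigr)\Phi(t)-5w .
\]
\end{lemma}
\begin{proof}
We can write $B_j=P\cap J$, where $J=M(\rho/t)$ is independent of $(F,P)$. Put $B^{\rm hi}=P^{\rm hi}\cap J$ and $B^{\rm lo}=P^{\rm lo}\cap J$.

Fix a heavy proposal, and let $\nu=\nu_t(P^{\rm lo})\ge4w$. By Lemma~\ref{lem:xos} and Chebyshev's inequality,
\[
 \Pr[v(B^{\rm lo})<w]\le\frac{w\nu}{(3\nu/4)^2}\le\frac49 .
\]
So a heavy proposal succeeds with probability at least $1/2$, and~\eqref{eq:success} gives the first claim.

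For the second claim, let $P'$ attain $\Phi(t)$ and be independent of everything else. The proposal $P^{\rm hi}\cup(P'\setminus F)$ also satisfies the caps. Let $B'=P'\cap J$. Considering separately whether $B^{\rm hi}$ is empty shows that
\[
 \bigl(v(B^{\rm hi}\cup(B'\setminus F))-\theta\bigr)_+\ \ge\ (v(B^{\rm hi})-\theta)_++\ind[B^{\rm hi}=\emptyset]\,v(B'\setminus F)-\theta .
\]
The set $B'$ is independent of $(F,B^{\rm hi})$, because $J$ treats high and low goods independently. A nonempty $B^{\rm hi}$ implies success. So by~\eqref{eq:success} and~\eqref{eq:congestion}, every good $g$ satisfies $\Pr[B^{\rm hi}=\emptyset,\ g\notin F]\ge1-2/T$. Using the clause of $B'$, we obtain
\[
 \E\bigl[\ind[B^{\rm hi}=\emptyset]\,v(B'\setminus F)\bigr]\ge(1-2/T)\,\E\,v(B')=(1-2/T)\Phi(t).
\]
For her actual plan, subadditivity gives
\[
 (v(B_j)-\theta)_+\ \le\ (v(B^{\rm hi})-\theta)_++v(B^{\rm lo})\ind[\text{success}].
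\]
Her actual plan is optimal and $\theta<w$, so
\[
 \E\bigl[v(B^{\rm lo})\ind[\text{success}]\bigr]\ge(1-2/T)\Phi(t)-w .
\]
Proposals that are not heavy contribute at most $4w$ to the left side. Heavy proposals contribute at most $\E[\nu_t(P^{\rm lo})\ind[\text{heavy}]]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:value}]
Take the low parts of the heavy proposals at scale $t$ and double their probabilities. Their total probability becomes at most $4/T\le1$; put the remaining probability on the empty set. The resulting random set contains each good with probability at most $2t\kappa$. Lemma~\ref{lem:xos} gives $\nu_{2t}(P)\ge\nu_t(P)/2$ for every $P$. So Lemma~\ref{lem:heavy} implies
\[
 \Phi(2t)\ \ge\ (1-2/T)\Phi(t)-5w .
\]
Let $t^*=2^{T-1}$. Since $T\ge10$, we have $(1-2/T)^{T-1}\ge1/10$. Iterating from~\eqref{eq:start} gives
\[
 \Phi(t^*)\ \ge\ \Phi(1)/10-5Tw\ \ge\ 5Tw\ \ge\ 50w .
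\]

On the other hand, $t^*\kappa\ge1$, so the caps at scale $t^*$ impose no restriction. Thus $\nu_{t^*}(P^{\rm lo})\le\Phi(t^*)$ for every proposal, and Lemma~\ref{lem:heavy} gives
\[
 (2/T)\Phi(t^*)\ \ge\ (1-2/T)\Phi(t^*)-5w .
\]
This implies $\Phi(t^*)\le9w$, a contradiction.
\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:tie}, the mechanism is TIE, and every outcome gives agent $j$ a bundle in the support of $\cL_j$. Proposition~\ref{prop:value} gives the guarantee. From Table~\ref{tab:notation}, $L=\Theta(T^3/\varepsilon^5)$ and $\rho=\Theta(\varepsilon^7/T^3)$, so $\alpha=\Theta(\varepsilon^{10}/\log^5r)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mms}]
(a) Take $h=Kn$, for an integer constant $K$ large enough that $h\ge C\log(n+h)$ for all $n\ge2$. Put $p=2K+1$ and $y=\max_gv_i(g)$. We claim that $\MMS_i^{pn}\ge\mu_i/p-y$, which is trivial unless the right side is positive. From a bundle worth at least $\mu_i$, successively cut $p-1$ inclusion-minimal pieces worth at least $\mu_i/p-y$. By subadditivity, each piece is worth less than $\mu_i/p$, and the remainder is always worth at least $\mu_i/p$. Doing this to all $n$ bundles proves the claim. Theorem~\ref{thm:main} now gives $v_i(A_i)+y\ge\alpha\mu_i/p$.

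(b) Suppose that $n_i\le n-2h$. Then $2h$ bundles of a partition attaining $\mu_i$ contain no good worth $\mu_i/3$ or more. Each of them splits into two sets worth at least $\mu_i/3$, so $\MMS_i^{n+2h}\ge\mu_i/3$. Now suppose that $n_i>n-2h$. Under $\cL_i$, her rank is uniform and she receives at least the value of her fallback. The fallback is worth at least $\mu_i/3$ with probability $\min\{1,n_i/r\}$. This is one if $n_i\ge n+h$, and it is always at least $(n-2h)/r=1-3\varepsilon$.
\end{proof}

\section{Necessity and motivations of the techniques}\label{sec:necessity}

\subsection{Necessity of harmless partitions}

The condition $\Pi\in\cH_i$ is the only way in which later agents influence the lottery of an earlier one. Every mechanism with a positive ratio $\alpha$ needs some such influence.

\begin{example}
Suppose that the distribution of $A_1$ does not depend on agent $2$'s report. Let $v_1(S)=|S|$ and $m\ge d\lceil d/\alpha\rceil$. To guarantee $\alpha\MMS_1^d$, every bundle that agent $1$ may receive must have at least $d$ goods. Fix one such bundle $S^*$, and let $v_2(S)=|S\cap S^*|$. Then $\MMS_2^d\ge1$, but agent $2$ receives value zero with positive probability.
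\end{example}

\subsection{Necessity of scales}

\begin{example}
Suppose that only the scale $t=1$ is used. Take $\varepsilon$ fixed and $n$ large, so that $\kappa<q$. Consider the first participant, with $v(S)=|S|$. The caps give $\E|B|\le I$, where $I=\kappa\rho m/D$. So her objective~\eqref{eq:lp} is at most $q+I-\Pr[\text{accept and }B\ne\emptyset]$. Proposing all of $\Pi_a$ with probability $\kappa$, and nothing otherwise, achieves at least $q+I-\kappa$. Every optimal solution therefore accepts a nonempty bundle with probability at most $\kappa$. With probability at least $1-\kappa/q$, her target lottery gives her one good, although her share grows linearly with $m$.
\end{example}

\section{Discussion}

Exact truthfulness-in-expectation is compatible with an ex-post guarantee for XOS agents that is polylogarithmic in $n$ and independent of the number of goods. We have not optimized the exponents.

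The slack $h$ has two roles. It ensures that an agent without enough high goods has many bundles of low goods. It also leaves spare capacity on the single goods, which lets us solve the flow problems one agent at a time. For additive valuations, the top-set rule of Ma, Tao, and Wang~\cite{MTW26} handles agents with about $n$ large goods without any slack. Doing the same for XOS valuations would remove the exceptional case of Corollary~\ref{cor:mms}(b). It also remains open whether a constant ratio is possible, whether the result extends to subadditive valuations, and whether it can be achieved in polynomial time or with complete allocations.

\end{document}
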